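\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Jae}{\operatorname{Ja_E}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\hd}{\widehat{\mathrm d}}
\newcommand{\wscl}[1]{\overline{#1}^{w^*}}
\newcommand{\N}{\mathbb N}

\begin{document}

\title{A short proof of the quantitative James compactness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cascales, Kalenda and Spurn\'y proved that $\frac12\gamma(H)\le\Jae(H)$ for
every bounded subset $H$ of a Banach space $E$. Here $\gamma$ measures the
failure of Grothendieck's double limit condition, and $\Jae$ measures how far
from $E$ functionals attain their suprema on $\wscl H$. We give a
self-contained proof of about one page. It consists of one induction, each step
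of which solves a scalar equation by the intermediate value theorem and passes
to a subsequence. There is no minimization over convex hulls and no preliminary
subsequence lemma, and the only theorem of functional analysis used is that of
Banach and Alaoglu. The classical theorem of James follows for arbitrary Banach
spaces.
\end{abstract}

\maketitle

\section{Introduction}

By James' theorem \cite{J64}, a bounded closed convex subset $C$ of a Banach
space $E$ is either weakly compact or admits a functional that does not attain
its supremum on $C$. The supremum is always attained on the weak* closure of
$C$ in the bidual. Cascales, Kalenda and Spurn\'y showed that the functional
can be chosen so that this happens only far from $E$.

\begin{thm}[{\cite[Theorem 1.1]{CKS}}]\label{t:convex}
Suppose that $C$ is a bounded closed convex subset of a Banach space $E$ and
that $0\le c<\frac12\hd(\wscl C,C)$. Then some $g\in E^*$ has the following
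property: $d(u,E)>c$ for all $u\in\wscl C$ with $u(g)=\sup g(C)$.
\end{thm}

Throughout, spaces are real, bounded sets are nonempty, and $E$ is regarded as
a subspace of $E^{**}$, where the weak* closures $\wscl H$ are taken. We write
$B_E$ for the closed unit ball, $d(u,B)$ for the norm distance from a point to
a set, and $\hd(A,B)=\sup_{a\in A}d(a,B)$. If $C$ is not weakly compact, then
$\hd(\wscl C,C)>0$, so the case $c=0$ is James' theorem.

Theorem~\ref{t:convex} is a consequence of the main result of \cite{CKS}, the
inequality
\[
\tfrac12\gamma(H)\le\Jae(H)
\]
between two measures of weak non-compactness of a bounded set $H$. The purpose
of this note is to give a simpler proof of that inequality.

The argument in \cite{CKS} adapts Pryce's proof of James' theorem \cite{P} and
has two stages. First, a separability argument yields a subsequence of
functionals whose upper and lower limits can be exchanged in a whole family of
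suprema. Second, convex combinations of these functionals are chosen
successively, under conditions involving an infimum over all later choices, and
are added with rapidly decreasing weights. Four lemmas are taken from \cite{P}
and a fifth is strengthened. The exposition of the classical theorem by Moors
and White \cite{MW} also builds on Pryce's proof. James' later proof \cite{J72}
(see also \cite[Section 1.13]{Me}) merges the two stages, at the price of
minimizing over convex combinations and convex block sequences simultaneously.
Other approaches rest on Simons' inequality \cite{S}, for which see the survey
\cite{COR}, or on Rosenthal's $\ell_1$-theorem \cite{Mo,Pf,G}.

Our proof needs neither stage, but it borrows two ideas. The first is to choose
the weights of a series by the intermediate value theorem. This is due to
Gasparis \cite[Section 3]{G}, who obtained in this way the classical theorem
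for spaces with a weak* sequentially compact dual ball. For general spaces he
used in addition Rosenthal's theorem and James' distortion theorem. The second
idea, from \cite{J72}, is to preserve a supremum by passing to a subsequence at
a point where it is almost attained. As in \cite{P,J72,CKS}, the functional we
construct has the form $\sum b_k(f_k-w)$, where $w$ is a weak* cluster point.

What is new is the equation that determines the weights. We prescribe the
supremum of the $n$-th partial sum \emph{minus $r$ times its total weight},
where $r<\gamma(H)$, and let the terms not yet used stand in for the unknown
$w$. Subtracting the weight makes the series converge and gives the optimal
constant with no error terms. Moreover, each step has to preserve the supremum
of just one partial sum, rather than an infimum over all later choices. One
point of $H$ is enough for that, so the nonseparable case needs no separate
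lemma.

Section~\ref{s:measures} recalls the definitions and one easy inequality, which
is needed only for Theorem~\ref{t:convex}. The main proof is in
Section~\ref{s:james}. In Section~\ref{s:null} we read off from it the
corresponding estimate for weak* null sequences.

\section{Two measures of weak non-compactness}\label{s:measures}

\begin{definition}
Let $H$ be a bounded subset of a Banach space $E$. Then
\[
\gamma(H)=\sup\Bigl|\lim_i\lim_j f_i(z_j)-\lim_j\lim_i f_i(z_j)\Bigr|,
\]
where the supremum is over all sequences $(f_i)\subset B_{E^*}$ and
$(z_j)\subset H$ for which these limits exist. Further, $\Jae(H)$ is the
infimum of all $\varepsilon>0$ such that every $g\in E^*$ admits a point
$u\in\wscl H$ with $u(g)=\sup g(H)$ and $d(u,E)\le\varepsilon$.
\end{definition}

The next inequality is among the easy ones in \cite[Section 2]{CKS}. We include
the standard argument for completeness.

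\begin{prop}\label{p:easy}
If $C\subset E$ is bounded and convex, then $\hd(\wscl C,C)\le\gamma(C)$.
\end{prop}

\begin{proof}
Let $u\in\wscl C$ and $0<r<d(u,C)$. Start with any $z_1\in C$. Given
$z_1,\dots,z_n\in C$, the weak* compact convex sets $u-\co\{z_1,\dots,z_n\}$
and $rB_{E^{**}}$ are disjoint. Hence some $f_n\in E^*$ of norm one satisfies
$u(f_n)-f_n(z_j)>r$ for $j\le n$. Choose $z_{n+1}\in C$ with
$|f_i(z_{n+1})-u(f_i)|<1/n$ for $i\le n$.

Then $\lim_j f_i(z_j)=u(f_i)$ for every $i$. Pass to a subsequence of $(f_i)$
that converges at $u$ and at each $z_j$. We have
$\lim_i u(f_i)-\lim_i f_i(z_j)\ge r$ for every $j$. A subsequence of $(z_j)$
along which $\lim_i f_i(z_j)$ converges now shows that $\gamma(C)\ge r$.
\end{proof}

\section{The quantitative James theorem}\label{s:james}

\begin{thm}[{\cite[Theorem 3.1]{CKS}}]\label{t:main}
Let $H$ be a bounded subset of a Banach space $E$. If $0<r<\gamma(H)$, then
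there is $g\in E^*$ such that $d(u,E)\ge r/2$ for all $u\in\wscl H$ with
$u(g)=\sup g(H)$. Consequently,
\[
\tfrac12\gamma(H)\le\Jae(H).
\]
\end{thm}

\begin{proof}
Take sequences $(f_i)\subset B_{E^*}$ and $(z_j)\subset H$ witnessing that
$\gamma(H)>r$. After changing the sign of all $f_i$ if necessary and discarding
finitely many of them, there is $\eta>0$ such that
\begin{equation}\label{e:gap}
\lim_j f_k(z_j)-\lim_j\lim_i f_i(z_j)\ge r+\eta,\qquad k\in\N.
\end{equation}
Every subsequence of $(f_i)$ inherits this property. For weights
$b_1,\dots,b_n\ge0$ write
\[
S_n(x,f)=\sum_{k=1}^n b_k\bigl(f_k(x)-f(x)-r\bigr),\qquad x\in H,\ f\in E^*.
\]
Putting $x=z_j$ and letting $j\to\infty$, we obtain from \eqref{e:gap} that
\begin{equation}\label{e:growth}
\sup_{x\in H}\,\limsup_i S_n(x,f_i)\ge\eta\,(b_1+\dots+b_n).
\end{equation}
Let $c_n=n/(n+1)$, so that $0=c_0<c_1<\cdots$ and $c_n\to1$.

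\begin{claim}\label{c:weights}
After passing to a subsequence of $(f_i)$, there are $b_n>0$ and $x_n\in H$
such that, for every $n\ge1$,
\begin{itemize}
\item[(a)] $\limsup_i S_n(x,f_i)\le c_n$ for all $x\in H$;
\item[(b)] $S_n(x_n,f_i)>c_{n-1}$ for all $i>n$.
\end{itemize}
\end{claim}

\begin{proof}
At step $n$ we choose $b_n$ and $x_n$, delete some of the $f_i$ with $i>n$, and
renumber the remaining terms. Later steps leave $f_1,\dots,f_n$ in place and
only thin out the rest, so they preserve (a) and (b) for $n$. It therefore
suffices to describe one step.

With $b_1,\dots,b_{n-1}$ fixed, regard the left side of \eqref{e:growth} as a
function $\varphi$ of $b_n\in[0,\infty)$. It is Lipschitz because $H$ is
bounded, and it tends to infinity by \eqref{e:growth}. Also
$\varphi(0)\le c_{n-1}$, by (a) for $n-1$ (trivially if $n=1$). By the
intermediate value theorem, $\varphi(b_n)=c_n$ for some $b_n>0$. This gives
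(a). Since $c_n>c_{n-1}$, it also gives a point $x_n\in H$ with
$S_n(x_n,f_i)>c_{n-1}$ for infinitely many $i$. Deleting all other $f_i$ with
$i>n$ gives (b).
\end{proof}

By \eqref{e:growth} and (a), we have $\sum_k b_k\le1/\eta$. Let
$w\in B_{E^*}$ be a weak* cluster point of the averages
\[
h_n=\frac{\sum_{k>n}b_kf_k}{\sum_{k>n}b_k}\in B_{E^*},
\qquad\text{and put}\qquad
g=\sum_{k=1}^\infty b_k(f_k-w).
\]
For $x\in E$, the number $h_n(x)$ lies between $\inf_{i>n}f_i(x)$ and
$\sup_{i>n}f_i(x)$. Hence $\liminf_i f_i(x)\le w(x)\le\limsup_i f_i(x)$. As
$S_n(x,f)$ is an affine function of the number $f(x)$, conditions (a) and (b)
yield
\begin{equation}\label{e:levels}
c_{n-1}\le\sup_{x\in H}S_n(x,w)\le c_n.
\end{equation}
The functions $S_n(\cdot,w)$ converge uniformly on $H$ to $g-r\sum_k b_k$, so
$\sup g(H)-r\sum_k b_k=1$.

Now let $u\in\wscl H$ satisfy $u(g)=\sup g(H)$. The upper bound in
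\eqref{e:levels} passes from $H$ to $u$ by weak* continuity. Thus
\[
\sum_{k=1}^n b_k\bigl(u(f_k-w)-r\bigr)\le c_n<1
=\sum_{k=1}^\infty b_k\bigl(u(f_k-w)-r\bigr).
\]
Every tail of the last series is therefore positive, which says that
$u(h_n-w)>r$ for all $n$. For any $x\in E$ it follows that
\begin{equation}\label{e:final}
r<u(h_n-w)\le\|h_n-w\|\,\|u-x\|+(h_n-w)(x).
\end{equation}
Here $\|h_n-w\|\le2$, and $0$ is a cluster point of the numbers $(h_n-w)(x)$.
Hence $\|u-x\|\ge r/2$, which proves the first assertion. It implies that
$\Jae(H)\ge r/2$ whenever $0<r<\gamma(H)$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:convex}]
By Proposition~\ref{p:easy} there is $r$ with $2c<r<\gamma(C)$. Apply
Theorem~\ref{t:main} to $H=C$.
\end{proof}

The constant $\frac12$ in Theorem~\ref{t:main} cannot be improved: the unit
ball of $\ell_1$ has $\gamma=2$ and $\Jae=1$, see \cite[Section 5]{CKS}.

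\section{The case of weak* null sequences}\label{s:null}

Let $\gamma_0(H)$ be defined like $\gamma(H)$, but using only sequences
$(f_i)\subset B_{E^*}$ that converge weak* to $0$. The following estimate is
established within the proof of \cite[Theorem 6.1]{CKS}. It needs no change in
our construction.

\begin{cor}
Every bounded subset $H$ of a Banach space $E$ satisfies
$\gamma_0(H)\le\Jae(H)$.
\end{cor}

\begin{proof}
If $0<r<\gamma_0(H)$, then \eqref{e:gap} holds with a weak* null sequence
$(f_i)$. In the proof of Theorem~\ref{t:main} we then have $w=0$ and
$\|h_n-w\|\le1$. So \eqref{e:final} gives $d(u,E)\ge r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKS} B. Cascales, O.\,F.\,K. Kalenda and J. Spurn\'y,
\emph{A quantitative version of James's compactness theorem},
Proc. Edinb. Math. Soc. (2) \textbf{55} (2012), 369--386.
Numbering refers to arXiv:1005.5693.

\bibitem{COR} B. Cascales, J. Orihuela and M. Ruiz Gal\'an,
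\emph{Compactness, optimality, and risk},
in: Computational and Analytical Mathematics, Springer, New York, 2013.

\bibitem{G} I. Gasparis,
\emph{An extension of James's compactness theorem}, arXiv:1407.3655.

\bibitem{J64} R.\,C. James, \emph{Weakly compact sets},
Trans. Amer. Math. Soc. \textbf{113} (1964), 129--140.

\bibitem{J72} R.\,C. James,
\emph{Reflexivity and the sup of linear functionals},
Israel J. Math. \textbf{13} (1972), 289--300.

\bibitem{Me} R.\,E. Megginson, \emph{An Introduction to Banach Space Theory},
Graduate Texts in Mathematics 183, Springer, New York, 1998.

\bibitem{MW} W.\,B. Moors and S.\,J. White,
\emph{James' weak compactness theorem: an exposition}, arXiv:1705.06406.

\bibitem{Mo} M. Morillon, \emph{A new proof of James' sup theorem},
Extracta Math. \textbf{20} (2005), 261--271.

\bibitem{Pf} H. Pfitzner,
\emph{Boundaries for Banach spaces determine weak compactness},
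Invent. Math. \textbf{182} (2010), 585--604.

\bibitem{P} J.\,D. Pryce, \emph{Weak compactness in locally convex spaces},
Proc. Amer. Math. Soc. \textbf{17} (1966), 148--155.

\bibitem{S} S. Simons, \emph{A convergence theorem with boundary},
Pacific J. Math. \textbf{40} (1972), 703--708.

\end{thebibliography}

\end{document}
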